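# Which lattices are monoidal intervals of clones on an infinite set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a set of infinite cardinality $\kappa$. We prove in ZFC that the monoidal intervals of the clone lattice on $X$ are, up to isomorphism, exactly the algebraic lattices with at most $2^\kappa$ compact elements. The same description holds for the intervals obtained by fixing the $k$-ary part of a clone, for each $k\ge1$, and for the intervals of the lattice of transformation monoids on $X$. This answers a question of Pinsker and Problems A, B, Q and T of Goldstern and Pinsker.

## 1. Introduction

Let $X$ be a set of infinite cardinality $\kappa$. A *clone* on $X$ is a set of finitary operations of positive arity that contains the projections and is closed under composition. Write $\mathrm{Cl}(X)$ for the lattice of clones and $\mathrm{Mon}(X)$ for the lattice of submonoids of $X^X$. Write $\mathcal C^{(k)}$ for the $k$-ary part of a clone $\mathcal C$, and $\langle H\rangle$ for the clone generated by $H$.

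For a set $H$ of $k$-ary operations, $\mathrm{Pol}(H)$ consists of the operations $\varphi$ such that $\varphi(h_1,\dots,h_n)\in H$ whenever all $h_i\in H$. The clones with the same $k$-ary part as $\mathcal C$ form the interval $[\langle\mathcal C^{(k)}\rangle,\mathrm{Pol}(\mathcal C^{(k)})]$. For $k=1$ this is the *monoidal interval* of the monoid $\mathcal C^{(1)}$.

### Previous results

- Pinsker [5] realized as monoidal intervals all lattices $1+L$, where $L$ is a distributive, algebraic and dually algebraic lattice with at most $2^\kappa$ completely join irreducible elements. Here $1+L$ is $L$ with a new least element. He also exhibited a nonmodular monoidal interval.
- For countable $X$, Goldstern, Sági and Shelah [3] showed that the monoidal interval of $X^X$ has size $2^{2^{\aleph_0}}$. For every $k$, they also constructed that many clones with a common $k$-ary part.
- Pinsker [6] embedded every algebraic lattice with at most $2^\kappa$ compact elements into $\mathrm{Cl}(X)$, preserving nonempty joins and meets. Pinsker and Shelah [7] strengthened this by replacing $\mathrm{Cl}(X)$ with $\mathrm{Mon}(X)$. These theorems give sublattices, and do not assert that the image is an interval.

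Pinsker [5] asked whether every algebraic lattice with at most $2^\kappa$ compact elements is a monoidal interval. Problem T of the survey [2] asks for a counterexample, and Problem Q asks whether every such lattice is at least equipotent to a monoidal interval. Problems A and B ask whether every such lattice is an interval of $\mathrm{Cl}(X)$ and of $\mathrm{Mon}(X)$, respectively. The last two are restated as open in [7]. I know of no later solution to any of these problems.

### The new result

**Theorem 1.** *Let $X$ be a set of infinite cardinality $\kappa$, and let $k\geq 1$. For a lattice $L$, the following are equivalent.*

1. *$L$ is algebraic and has at most $2^\kappa$ compact elements.*
2. *$L$ is isomorphic to a monoidal interval of $\mathrm{Cl}(X)$.*
3. *$L$ is isomorphic to $\{\mathcal D\in\mathrm{Cl}(X):\mathcal D^{(k)}=\mathcal C^{(k)}\}$ for some clone $\mathcal C$.*
4. *$L$ is isomorphic to an interval of $\mathrm{Cl}(X)$.*
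5. *$L$ is isomorphic to an interval of $\mathrm{Mon}(X)$.*

*Moreover, each such $L$ is isomorphic to the monoidal interval of $2^{2^\kappa}$ different monoids.*

This removes both distributivity and the extra least element from the theorem of [5], and the remaining hypothesis is necessary. For example, every finite lattice, the partition lattice of a set of size $2^\kappa$, and $\mathrm{Cl}(X)$ itself are isomorphic to monoidal intervals on $X$. Section 6 adds a short answer to the corresponding question of [7] about permutation groups.

### Method

We use one operation $f_p$ for each nonzero compact element $p$ of $L$. We also use unary operations that convert a term $t$ into a term $s$ through an identity
$$u\bigl(t(\ell_1(x_1),\dots,\ell_n(x_n))\bigr)\approx s(x_1,\dots,x_n).$$
Sections 2 and 3 construct one algebra of size $\kappa$, independent of $L$, in which all such conversions are available and polymorphisms can be recognized. Section 4 gives every term a value in $L$ and retains only conversions that cannot increase values.

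Some ingredients are classical. Normal forms are a standard device of term rewriting. Passing from $2^\kappa$ labels to their finite restrictions is the idea behind Hausdorff's independent families. Indexing generators by compact elements follows [6, 7], and repeatedly adjoining unary operations is in the spirit of the Grätzer–Schmidt theorem. The only substantial outside fact used for Theorem 1 is that an algebraic lattice is isomorphic to the ideal lattice of its join-semilattice of compact elements [4].

## 2. Terms and normal forms

In Sections 2–4, fix an integer $k\ge0$. The case $k=1$ will give monoidal intervals, and $k=0$ will give intervals of $\mathrm{Mon}(X)$.

Terms are built from variables $x_1,x_2,\dots$. There are no nullary symbols, so the set $\operatorname{var}(t)$ of variables of a term $t$ is nonempty. We write $t[\bar w]=t[w_1,\dots,w_n]$ for the result of substituting $w_i$ for $x_i$, and call it an *instance* of $t$. The term operation of $t$ in an algebra $\mathbf A$ is $t^{\mathbf A}$. An expression $h(\bar w)$ without a superscript is a formal term.

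### The signature

For a set $A$ of *labels*, define a signature $\Sigma(A)$ whose symbols have *ranks* $0,1,2,\dots$. The symbols of rank $0$ are:

- $f_a$ for $a\in A$, of arity $k+1$;
- $g_a$ for $a\in A$, of arity $\max(k,1)$;
- unary symbols $e_1,e_2,\dots$.

The rank of a term is the largest rank of its symbols, and variables have rank $0$. A *rule* is a pair $\rho=(t,s)$ of terms with
$$\operatorname{var}(t)=\operatorname{var}(s)=\{x_1,\dots,x_n\}$$
for some $n\ge1$. Its rank is one more than the larger of the ranks of $t$ and $s$.

Once the symbols of rank at most $d$ are defined, we add, for each rule $\rho$ of rank $d+1$ in $n$ variables, new unary symbols
$$u_\rho,\ \ell_{\rho,1},\dots,\ell_{\rho,n}$$
of rank $d+1$. Symbols and variables inside subscripts do not count as occurring in a term.

Let $E(A)$ be the set of identities
$$u_\rho\bigl(t[\ell_{\rho,1}(x_1),\dots,\ell_{\rho,n}(x_n)]\bigr)\approx s,\tag{1}$$
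one for each rule $\rho=(t,s)$.

### An algebra of terms

We define a $\Sigma(A)$-algebra $\mathbf T=\mathbf T(A)$ on the set of all terms, by recursion on rank. Every symbol $h$ other than the $u_\rho$ acts *formally*, meaning $h^{\mathbf T}(\bar w)=h(\bar w)$. For a term $t$ whose symbols are already interpreted, put $\hat t=t^{\mathbf T}(x_1,\dots,x_n)$.

For a rule $\rho=(t,s)$, put
$$P_\rho=\hat t[\ell_{\rho,1}(x_1),\dots,\ell_{\rho,n}(x_n)]$$
and
$$u_\rho^{\mathbf T}(w)=\begin{cases}s^{\mathbf T}(\bar c)&\text{if }w=P_\rho[\bar c],\\ u_\rho(w)&\text{if $w$ is not an instance of }P_\rho.\end{cases}\tag{2}$$
A term is *reduced* if it has no subterm of the form $u_\rho(P_\rho[\bar c])$. Subterms of reduced terms are reduced. A term with a reduced instance is itself reduced.

**Lemma 2.** *The algebra $\mathbf T$ is well defined. For every term $r$ and every tuple of terms $\bar w$:*

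1. *$r^{\mathbf T}(\bar w)$ has the same variables as $r[\bar w]$, and its rank is at most that of $r[\bar w]$.*
2. *The identity $r^{\mathbf T}(\bar w)\approx r[\bar w]$ follows from $E(A)$.*
3. *If all $w_i$ are reduced, so is $r^{\mathbf T}(\bar w)$. In particular, $\hat r$ is reduced.*
4. *If $r$ is reduced, then $\hat r=r$.*

*Proof.* We prove well-definedness and parts 1 and 2 together, by induction on rank. At each rank it suffices to treat a single symbol, since longer terms then follow by induction on length. Formal applications are immediate.

Consider $u_\rho$, where $\rho=(t,s)$. The inductive hypothesis applies to $t$ and $s$. By part 1 for $t$, the term $P_\rho$ contains all of $x_1,\dots,x_n$. Hence the tuple $\bar c$ in (2) is unique and consists of subterms of $w$.

Suppose $w=P_\rho[\bar c]$. The term $s[\bar c]$ has the same variables as $u_\rho(w)$ and no greater rank. So part 1 for $s$ gives part 1 for $u_\rho$. Modulo $E(A)$, we have
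$$u_\rho(w)\approx u_\rho\bigl(t[\ell_{\rho,1}(c_1),\dots,\ell_{\rho,n}(c_n)]\bigr)\approx s[\bar c]\approx s^{\mathbf T}(\bar c),$$
which gives part 2.

Part 3 follows by the same kind of induction. When an operation acts formally on reduced arguments, the result is reduced. In the first case of (2), if $w$ is reduced then so are the $c_i$, and the inductive hypothesis applies to $s$.

For part 4, induction on subterms shows that the first case of (2) is never used when a reduced term is evaluated at the variables. ∎

### Changing labels

A map $\alpha:A\to B$ induces a map, also written $\alpha$, on symbols, terms and rules. It fixes the variables and the $e_i$, and is defined recursively by
$$f_a\mapsto f_{\alpha a},\quad g_a\mapsto g_{\alpha a},\quad (t,s)\mapsto(\alpha t,\alpha s),\quad u_\rho\mapsto u_{\alpha\rho},\quad \ell_{\rho,i}\mapsto\ell_{\alpha\rho,i}.$$
It preserves ranks and arities, and maps $E(A)$ into $E(B)$.

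Each term involves only finitely many labels, including those inside iterated subscripts. We call this finite set its *support*.

**Lemma 3.** *Let $r,r'$ be reduced terms, and let $\alpha:A\to B$ be injective on the union of their supports. Then $\alpha r$ and $\alpha r'$ are reduced, and they are distinct if $r\ne r'$.*

*Proof.* First suppose that $\alpha$ is injective on all of $A$. Then it is injective on symbols and terms, and $\alpha w$ is an instance of $\alpha P$ if and only if $w$ is an instance of $P$. Induction on rank in (2) now gives
$$P_{\alpha\rho}=\alpha P_\rho,\qquad \alpha\bigl(h^{\mathbf T(A)}(\bar w)\bigr)=(\alpha h)^{\mathbf T(B)}(\alpha\bar w).$$
Thus a term $w$ is reduced if and only if $\alpha w$ is.

In general, let $A_0$ be the union of the supports, so that $r,r'$ are $\Sigma(A_0)$-terms. Apply the injective case to the inclusion $A_0\to A$ and to $\alpha|_{A_0}$. ∎

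### The role of the symbols $\ell_{\rho,i}$

Fix a countably infinite set $Y$ of new leaves. A *tree* is built like a term, except that its leaves may be variables or elements of $Y$. We allow trees to be substituted for the variables of a term.

**Lemma 4.** *Let $\rho$ be a rule of rank $d+1$ in $n$ variables, and let $w_1,\dots,w_n$ be trees. Let $R$ be the set of terms of rank at most $d$ with variables among $x_1,\dots,x_n$. For $r\in R$, put*
$$\theta(r)=r[\ell_{\rho,1}(w_1),\dots,\ell_{\rho,n}(w_n)].$$

1. *If $\pi$ is a rule of rank at most $d$, then $\theta(r)$ is an instance of $P_\pi$ if and only if $r$ is.*
2. *If $r$ and all $w_i$ are reduced terms, then $\theta(r)$ is reduced.*

*Proof.* If $r=P_\pi[\bar c]$, then all $c_j\in R$ and $\theta(r)=P_\pi[\theta\bar c]$.

For the converse, define a map $\beta$ on trees as follows. It fixes leaves, it sends every tree with root $\ell_{\rho,i}$ to $x_i$, and it satisfies $\beta(h(\bar z))=h(\beta\bar z)$ for every other symbol $h$. The symbols $\ell_{\rho,i}$ have rank $d+1$. They therefore occur neither in $r$ nor, by Lemma 2(1), in $P_\pi$. Consequently, $\theta(r)=P_\pi[\bar c]$ implies
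$$r=\beta(\theta(r))=P_\pi[\beta\bar c].$$
This proves part 1.

A subterm of $\theta(r)$ with root $u_\pi$ is either a subterm of some $w_i$, or has the form $u_\pi(\theta(r'))$ for a subterm $u_\pi(r')$ of $r$. So part 2 follows from part 1. ∎

## 3. An algebra of cardinality $\kappa$

### Finite label sets

Let $B$ be finite, so that $\Sigma(B)$ is countable. Let $Z(B)$ be the countably infinite set consisting of all $\Sigma(B)$-trees and one further element $\bot$. Choose a map $\gamma$ from $Y$ to the set of nonempty finite sequences over $Z(B)$ that takes every value at least twice.

Define a $\Sigma(B)$-algebra $\mathbf Z=\mathbf Z(B)$ on $Z(B)$ by recursion on rank. Every operation returns $\bot$ if any argument is $\bot$. On trees the operations act formally, with two exceptions:

- If $y\in Y$, $\gamma(y)=(z_1,\dots,z_n)$ and $i\le n$, then $e_i^{\mathbf Z}(y)=z_i$.
- If $\rho=(t,s)$ is a rule and $\bar c$ is a tuple of trees, then $u_\rho^{\mathbf Z}(P_\rho[\bar c])=s^{\mathbf Z}(\bar c)$.

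As before, $P_\rho[\bar c]$ determines $\bar c$. Induction on rank shows that $\mathbf T(B)$ is a subalgebra of $\mathbf Z(B)$.

**Lemma 5.** *$\mathbf Z(B)$ satisfies $E(B)$.*

*Proof.* We check (1) for a rule $\rho=(t,s)$ of rank $d+1$, at arguments $\bar w$. If some $w_i$ is $\bot$, both sides evaluate to $\bot$, because both contain $x_i$. So assume that all $w_i$ are trees, and take $R$ and $\theta$ from Lemma 4.

By Lemma 2(1), $R$ is closed under the operations of $\mathbf T=\mathbf T(B)$ of rank at most $d$. We claim that
$$h^{\mathbf Z}(\theta\bar r)=\theta\bigl(h^{\mathbf T}(\bar r)\bigr)\tag{3}$$
for every symbol $h$ of rank at most $d$ and every tuple $\bar r$ from $R$.

Use induction on the rank of $h$. No $\theta(r)$ is a leaf or $\bot$. Thus both operations in (3) act formally if $h$ is not of the form $u_\pi$.

Let $h=u_\pi$, where $\pi=(t',s')$. If $r$ is not an instance of $P_\pi$, neither is $\theta(r)$, by Lemma 4. Again both operations act formally. If $r=P_\pi[\bar c]$, then
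$$u_\pi^{\mathbf Z}(\theta r)=(s')^{\mathbf Z}(\theta\bar c)=\theta\bigl((s')^{\mathbf T}(\bar c)\bigr)=\theta\bigl(u_\pi^{\mathbf T}(r)\bigr),$$
because $s'$ has smaller rank than $u_\pi$. This proves (3).

Applying (3) along the term $t$ gives
$$t^{\mathbf Z}\bigl(\ell_{\rho,1}(w_1),\dots,\ell_{\rho,n}(w_n)\bigr)=\theta(\hat t)=P_\rho[\bar w].$$
The operation $u_\rho^{\mathbf Z}$ sends this tree to $s^{\mathbf Z}(\bar w)$, as required. ∎

### A label set of size $2^\kappa$

From now on, let $A=\{0,1\}^\kappa$. For finite $F\subseteq\kappa$, let $\alpha_F:A\to\{0,1\}^F$ be restriction. On any given finite subset of $A$, some $\alpha_F$ is injective.

Let $\mathbf Z_F$ be the $\Sigma(A)$-algebra obtained from $\mathbf Z(\{0,1\}^F)$ by interpreting each symbol $h$ as $\alpha_Fh$. Let
$$\mathbf X\le\prod_F\mathbf Z_F$$
consist of the families that equal $\bot$ in all but finitely many coordinates. This is a subalgebra, since every operation preserves $\bot$.

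There are $\kappa$ factors, each countably infinite, so $\mathbf X$ has cardinality $\kappa$. We identify its universe with $X$. Each $\mathbf Z_F$ embeds into $\mathbf X$ by putting $\bot$ in all other coordinates.

Define $\varepsilon_n:X\to X^n$ by $\varepsilon_n(\xi)=(e_1^{\mathbf X}(\xi),\dots,e_n^{\mathbf X}(\xi))$.

**Proposition 6.**

1. *$\mathbf X$ satisfies $E(A)$. In particular, $r^{\mathbf X}=\hat r^{\mathbf X}$ for every term $r$.*
2. *Distinct reduced terms with variables among $x_1,\dots,x_n$ induce distinct $n$-ary operations on $X$.*
3. *Each $\varepsilon_n$ is surjective.*
4. *Let $\varphi:X^n\to X$ be any function. If $\varphi\circ\varepsilon_n=q^{\mathbf X}$ for a reduced term $q$ in the variable $x_1$, then $\varphi=r^{\mathbf X}$ for a term $r$ all of whose symbols occur in $q$.*

*Proof.* **Part 1.** Every factor satisfies $E(A)$, by Lemma 5 and because $\alpha_F$ maps $E(A)$ into $E(\{0,1\}^F)$. The second assertion follows from Lemma 2(2).

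**Part 2.** Given distinct reduced terms $r,r'$, choose $F$ such that $\alpha_F$ is injective on the union of their supports. By Lemma 3, $\alpha_Fr$ and $\alpha_Fr'$ are distinct and reduced. By Lemma 2(4), they are the values of $r$ and $r'$ at $(x_1,\dots,x_n)$ in $\mathbf Z_F$.

**Part 3.** Let $\xi_1,\dots,\xi_n\in X$. Put $\xi(F)=\bot$ if all $\xi_i(F)$ equal $\bot$. In each of the finitely many other coordinates, choose $\xi(F)\in Y$ with
$$\gamma(\xi(F))=(\xi_1(F),\dots,\xi_n(F)),$$
using the map $\gamma$ of that factor. Then $\xi\in X$ and $\varepsilon_n(\xi)=(\xi_1,\dots,\xi_n)$.

**Part 4.** In $q$, simultaneously replace each subterm $e_i(x_1)$ with $i\le n$ by $x_i$, and every other occurrence of $x_1$ by $x_{n+1}$. This gives a term $r$ with
$$q=r[e_1(x_1),\dots,e_n(x_1),x_1].$$
The term $r$ is reduced, because its instance $q$ is. It has no subterm $e_i(x_{n+1})$ with $i\le n$. Choose $F$ such that $\alpha_F$ is injective on the support of $r$. By Lemma 3, $r'=\alpha_Fr$ also has these two properties.

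Work in $\mathbf Z=\mathbf Z(\{0,1\}^F)$, and let $y\in Y$ satisfy $\gamma(y)=(x_1,\dots,x_n)$. Then
$$q^{\mathbf Z_F}(y)=(r')^{\mathbf Z}(x_1,\dots,x_n,y)=r'[x_1,\dots,x_n,y].\tag{4}$$
The last equality follows by induction on the subterms of $r'$, since neither exception in the definition of $\mathbf Z$ can apply. The first would require a subterm $e_i(x_{n+1})$ with $i\le n$. The second would show, after renaming $y$ to $x_{n+1}$, that $r'$ is not reduced.

There are two distinct choices $y,y'$ with this value of $\gamma$. Their images in $X$ have the same value under $\varepsilon_n$, and hence under $q^{\mathbf X}$. By (4),
$$r'[x_1,\dots,x_n,y]=r'[x_1,\dots,x_n,y'].$$
Therefore $x_{n+1}$ does not occur in $r$. It follows that $\varphi\circ\varepsilon_n=q^{\mathbf X}=r^{\mathbf X}\circ\varepsilon_n$, and part 3 gives $\varphi=r^{\mathbf X}$. ∎

## 4. Encoding the lattice

Let $L$ be an algebraic lattice with at most $2^\kappa$ compact elements. Let $S$ be its join-semilattice of compact elements, including $0$. Then $L\cong\mathrm{Id}(S)$, the lattice of *ideals* of $S$, that is, nonempty downsets closed under finite joins.

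Identify $S^+=S\setminus\{0\}$ with a subset of $A$. Also fix a nonempty set $W\subseteq A$. The freedom in choosing $W$ will be used only to count monoids.

### Values of terms

A subterm *splits with label $p$* if it has the form $f_p(t_1,\dots,t_{k+1})$, where $p\in S^+$ and the sets $\operatorname{var}(t_j)$ are pairwise disjoint. For $k=0$ the disjointness condition is vacuous. The *value* $v(t)\in S$ is the join of the labels of all splitting subterms of $t$. The empty join is $0$.

If $\operatorname{var}(t)=\{x_1,\dots,x_n\}$ and $\bar w$ is a tuple of terms, then
$$v(t[\bar w])=\bigvee_{i=1}^n v(w_i)\ \vee\ \bigvee J(t,\bar w).\tag{5}$$
Here $J(t,\bar w)$ is the set of $p\in S^+$ for which $t$ has a subterm $f_p(t_1,\dots,t_{k+1})$ with the sets $\operatorname{var}(t_j[\bar w])$ pairwise disjoint. Every $w_i$ contains a variable, so such a subterm already splits in $t$. Hence
$$v(t[\bar w])\le v(t)\vee\bigvee_{i=1}^n v(w_i).\tag{6}$$

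Write $s\preceq t$ if $\operatorname{var}(s)=\operatorname{var}(t)$ and
$$v(s[\bar w])\le v(t[\bar w])\quad\text{for every tuple of terms }\bar w.$$
This relation is a preorder, is preserved by substitution, and implies $v(s)\le v(t)$.

If $s_j\preceq t_j$ for all $j$, then $h(\bar s)\preceq h(\bar t)$ for every symbol $h$. Indeed, whether a term splits at its root depends only on the root symbol and the variable sets of its arguments.

Finally, inserting unary symbols $u_\rho$ and $\ell_{\rho,i}$ changes neither variable sets nor values. So, for every rule $\rho=(t,s)$,
$$t\preceq u_\rho\bigl(t[\ell_{\rho,1}(x_1),\dots,\ell_{\rho,n}(x_n)]\bigr).\tag{7}$$

### Admissible rules

Define a subsignature $\Gamma\subseteq\Sigma(A)$ by recursion on rank. Its symbols of rank $0$ are the $f_p$ with $p\in S^+$, the $g_a$ with $a\in W$, and all $e_i$.

A rule $\rho=(t,s)$ is *admissible* if $t$ and $s$ are $\Gamma$-terms, $t$ is reduced, and $s\preceq t$. The symbols $u_\rho$ and $\ell_{\rho,i}$ belong to $\Gamma$ exactly when $\rho$ is admissible.

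**Lemma 7.** *If $r$ is a $\Gamma$-term, then $\hat r$ is a $\Gamma$-term and $v(\hat r)\le v(r)$.*

*Proof.* We show that if $r$ and all $w_i$ are $\Gamma$-terms, then $r^{\mathbf T}(\bar w)$ is a $\Gamma$-term and $r^{\mathbf T}(\bar w)\preceq r[\bar w]$. Use induction on the rank of $r$. Since $\preceq$ is transitive and compatible with every symbol, it suffices to treat a single symbol. Formal applications are immediate.

It remains to consider $u_\rho^{\mathbf T}(w)$, where $\rho=(t,s)$ is admissible and $w=P_\rho[\bar c]$ is a $\Gamma$-term. The $c_i$ are subterms of $w$, so they are $\Gamma$-terms. By induction, $s^{\mathbf T}(\bar c)$ is a $\Gamma$-term. Moreover,
$$u_\rho^{\mathbf T}(w)=s^{\mathbf T}(\bar c)\preceq s[\bar c]\preceq t[\bar c]\preceq u_\rho(w).$$
The first comparison uses the inductive hypothesis, and the second uses admissibility. The third uses (7) together with $\hat t=t$. ∎

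### The clones

For an ideal $I$ of $S$, put
$$\mathcal C_I=\{r^{\mathbf X}: r\text{ is a $\Gamma$-term and }v(r)\in I\}.$$
Here $r$ induces an $n$-ary operation for every $n$ with $\operatorname{var}(r)\subseteq\{x_1,\dots,x_n\}$. Variables have value $0$, so (6) shows that $\mathcal C_I$ is a clone.

Let $\mathcal C=\mathcal C_S$ be the clone of all $\Gamma$-term operations. By Lemma 2(3), Proposition 6(1) and Lemma 7, every member of $\mathcal C_I$ is induced by a *reduced* $\Gamma$-term with value in $I$.

**Proposition 8.** *$\mathrm{Pol}(\mathcal C^{(1)})=\mathcal C$.*

*Proof.* The inclusion $\supseteq$ holds for every clone. Conversely, let $\varphi\in\mathrm{Pol}(\mathcal C^{(1)})$ be $n$-ary. All $e_i^{\mathbf X}$ belong to $\mathcal C^{(1)}$, so $\varphi\circ\varepsilon_n\in\mathcal C^{(1)}$. Thus $\varphi\circ\varepsilon_n$ is induced by a reduced $\Gamma$-term in $x_1$. Proposition 6(4) gives $\varphi\in\mathcal C$. ∎

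Let $U$ be the set of operations $h^{\mathbf X}$, where $h$ ranges over the symbols of $\Gamma$ other than the $f_p$. Then $U\subseteq\mathcal C_{\{0\}}$.

**Proposition 9.** *The map $I\mapsto\mathcal C_I$ is an isomorphism from $\mathrm{Id}(S)$ onto the interval $[\langle U\rangle,\mathcal C]$ of $\mathrm{Cl}(X)$.*

*Proof.* For $p\in S^+$, the term $f_p(x_1,\dots,x_{k+1})$ is reduced and has value $p$. By Proposition 6(2), no other reduced term induces $f_p^{\mathbf X}$. Hence $f_p^{\mathbf X}\in\mathcal C_I$ if and only if $p\in I$. It follows that $\mathcal C_I\subseteq\mathcal C_{I'}$ if and only if $I\subseteq I'$.

It remains to prove surjectivity. Let $\mathcal D$ be a clone with $U\subseteq\mathcal D\subseteq\mathcal C$. Since $\mathbf X$ satisfies (1),
$$(t,s)\text{ admissible and }t^{\mathbf X}\in\mathcal D\quad\Longrightarrow\quad s^{\mathbf X}\in\mathcal D.\tag{8}$$
Let $Q=\{p\in S^+:f_p^{\mathbf X}\in\mathcal D\}$, and let $I$ be the ideal generated by $Q$. We show that $\mathcal D=\mathcal C_I$.

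Permuting variables and adding or deleting dummy variables do not affect membership in a clone. So it suffices to consider operations given by terms whose variable set is exactly $\{x_1,\dots,x_n\}$.

**Step 1: $\mathcal D\subseteq\mathcal C_I$.** Let $r^{\mathbf X}\in\mathcal D$, where $r$ is a reduced $\Gamma$-term. Let $f_p(r_1,\dots,r_{k+1})$ be a splitting subterm of $r$. We show that $p\in Q$. This gives $v(r)\in I$, as required.

The sets $\operatorname{var}(r_j)$ are pairwise disjoint. We can therefore choose
$$\sigma:\{1,\dots,n\}\to\{1,\dots,k+1\}$$
with $\sigma(i)=j$ whenever $x_i\in\operatorname{var}(r_j)$. The rule $\rho=(r,r)$ is admissible. Put
$$t=r[\ell_{\rho,1}(x_{\sigma(1)}),\dots,\ell_{\rho,n}(x_{\sigma(n)})].$$
Then $t$ is a $\Gamma$-term with variable set $\{x_1,\dots,x_{k+1}\}$, and $t^{\mathbf X}\in\mathcal D$. By Lemma 4(2), $t$ is reduced.

The term $t$ has a subterm $f_p(t_1,\dots,t_{k+1})$ with $\operatorname{var}(t_j)=\{x_j\}$ for every $j$. Formula (5) therefore gives
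$$f_p(x_1,\dots,x_{k+1})\preceq t.$$
So $(t,f_p(x_1,\dots,x_{k+1}))$ is admissible, and (8) gives $p\in Q$.

**Step 2: $\mathcal C_I\subseteq\mathcal D$.** Let $s$ be a $\Gamma$-term with variable set $\{x_1,\dots,x_n\}$ and
$$v(s)\le p_1\vee\dots\vee p_m,\qquad m\ge0,\quad p_1,\dots,p_m\in Q.$$
Fix $a\in W$. We find a term $t$ with $s\preceq t$ that uses only the symbols $g_a,f_{p_1},\dots,f_{p_m}$. Such a term is reduced and satisfies $t^{\mathbf X}\in\mathcal D$. Then (8) gives $s^{\mathbf X}\in\mathcal D$.

*Case $k=0$.* All symbols are unary, so $n=1$. Take $t=f_{p_1}(\cdots f_{p_m}(x_1)\cdots)$, with $t=x_1$ if $m=0$. For every term $w$, (5) and (6) give
$$v(t[w])=v(w)\vee p_1\vee\dots\vee p_m\ge v(s[w]).$$

*Case $k=1$ and $m=0$.* Here $v(s)=0$. Suppose $n\ge2$, and take a minimal subterm of $s$ containing two different variables. Its root is binary, so it is some $f_p$ with $p\in S^+$. By minimality, its two arguments contain one variable each, and these variables differ. Thus it splits, contradicting $v(s)=0$. Therefore $n=1$, and (6) gives $s\preceq x_1$. Take $t=x_1$.

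*All remaining cases.* Now $k\ge2$, or $k=1$ and $m\ge1$. One of the permitted symbols has arity at least two. By nesting it, we can build a term $t$ with variable set $\{x_1,\dots,x_n\}$ that contains as subterms all
$$f_{p_j}(x_{i_1},\dots,x_{i_{k+1}}),\qquad 1\le j\le m,\quad 1\le i_1,\dots,i_{k+1}\le n.$$
Let $\bar w$ be any tuple of terms. If some $k+1$ of the sets $\operatorname{var}(w_i)$ are pairwise disjoint, then every $p_j$ lies in $J(t,\bar w)$. By (5) and (6),
$$v(t[\bar w])\ge\bigvee_i v(w_i)\vee p_1\vee\dots\vee p_m\ge v(s[\bar w]).$$
Otherwise $J(s,\bar w)$ is empty. Indeed, choosing one variable from each argument of a witnessing subterm would produce $k+1$ pairwise disjoint sets $\operatorname{var}(w_i)$. In this case (5) gives
$$v(s[\bar w])=\bigvee_i v(w_i)\le v(t[\bar w]).$$
Thus $s\preceq t$. ∎

## 5. Proof of Theorem 1

**Necessity of condition 1.** Conditions 2 and 3 each imply condition 4. An interval of $\mathrm{Cl}(X)$ or $\mathrm{Mon}(X)$ is closed under nonempty intersections and directed unions. It is therefore algebraic, and its compact elements are those generated by its least element together with finitely many operations. There are only $2^\kappa$ finitary operations on $X$. So conditions 4 and 5 each imply condition 1.

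**Condition 1 implies conditions 2 and 3.** Carry out the construction with the given $k\ge1$. A term with at most $k$ variables has no splitting subterm, so its value is $0$. Therefore $\mathcal C_I^{(k)}=\mathcal C^{(k)}$ for every ideal $I$.

Conversely, let $\mathcal D$ be a clone with $\mathcal D^{(k)}=\mathcal C^{(k)}$. Then $\mathcal D$ and $\mathcal C$ agree in every arity up to $k$. All members of $U$ have arity at most $k$, so $U\subseteq\mathcal D$. By Proposition 8,
$$\mathcal D\subseteq\mathrm{Pol}(\mathcal D^{(1)})=\mathrm{Pol}(\mathcal C^{(1)})=\mathcal C.$$
Proposition 9 now gives
$$\{\mathcal D:\mathcal D^{(k)}=\mathcal C^{(k)}\}=[\langle U\rangle,\mathcal C]\cong\mathrm{Id}(S)\cong L.$$
This is condition 3. Taking $k=1$ gives condition 2.

**Condition 1 implies condition 5.** Carry out the construction with $k=0$. All symbols are unary, so every operation in $\mathcal C$ depends on at most one variable. Hence $\mathcal D\mapsto\mathcal D^{(1)}$ is an isomorphism from the lattice of subclones of $\mathcal C$ onto the lattice of submonoids of $\mathcal C^{(1)}$. By Proposition 9, the interval $[\langle U\rangle^{(1)},\mathcal C^{(1)}]$ of $\mathrm{Mon}(X)$ is isomorphic to $L$.

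**The number of monoids.** Take $k=1$. The algebra $\mathbf X$ does not depend on $W$. For $a\in A$, the term $g_a(x_1)$ is the only reduced term inducing $g_a^{\mathbf X}$. Thus $g_a^{\mathbf X}\in\mathcal C^{(1)}$ if and only if $a\in W$. The $2^{2^\kappa}$ nonempty subsets $W\subseteq A$ therefore give distinct monoids, each with monoidal interval isomorphic to $L$. ∎

## 6. A complement on permutation groups

Pinsker and Shelah [7, §2.2] also ask whether every algebraic lattice with at most $2^\kappa$ compact elements is a closed sublattice, or even an interval, of the subgroup lattice of $\mathrm{Sym}(X)$. They note that the case of at most $\kappa$ compact elements follows from Tůma's theorem [8].

We use that theorem in the form quoted in [7]: for infinite $\lambda$, every algebraic lattice with at most $\lambda$ compact elements is isomorphic to an interval in the subgroup lattice of a group of size at most $\lambda$. The full answer follows by combining it with de Bruijn's theorem [1] that $\mathrm{Sym}(X)$ contains a free group of rank $2^\kappa$.

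**Proposition 10.** *The intervals of the subgroup lattice of $\mathrm{Sym}(X)$ are, up to isomorphism, exactly the algebraic lattices with at most $2^\kappa$ compact elements.*

*Proof.* Necessity follows as in Section 5.

For completeness, we first prove de Bruijn's theorem. Let $\Phi$ be the free group on $A=\{0,1\}^\kappa$. For each finite $F\subseteq\kappa$, it acts through $\alpha_F$ by left multiplication on the free group on $\{0,1\}^F$. The disjoint union of these sets has size $\kappa$. The action on the union is faithful, because some $\alpha_F$ is injective on the letters of any given reduced word. So we may regard $\Phi$ as a subgroup of $\mathrm{Sym}(X)$.

Given $L$, Tůma's theorem provides groups $H\le G$ with $|G|\le2^\kappa$ and $[H,G]\cong L$. Choose a surjective homomorphism $\psi:\Phi\to G$. By the correspondence theorem, $[\psi^{-1}(H),\Phi]\cong[H,G]\cong L$. ∎

## References

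[1] N. G. de Bruijn, *Embedding theorems for infinite groups*, Indag. Math. 19 (1957), 560–569.

[2] M. Goldstern and M. Pinsker, *A survey of clones on infinite sets*, Algebra Universalis 59 (2008), 365–403. arXiv:math/0701030.

[3] M. Goldstern, G. Sági and S. Shelah, *Clones above the unary clone*, arXiv:1108.2061.

[4] G. Grätzer, *General Lattice Theory*, 2nd ed., Birkhäuser, 1998.

[5] M. Pinsker, *Monoidal intervals of clones on infinite sets*, Discrete Math. 308 (2008), 59–70. arXiv:math/0509206.

[6] M. Pinsker, *Algebraic lattices are complete sublattices of the clone lattice over an infinite set*, Fund. Math. 195 (2007), 1–10.

[7] M. Pinsker and S. Shelah, *Universality of the lattice of transformation monoids*, Proc. Amer. Math. Soc. 141 (2013), 3005–3011. arXiv:1107.3946.

[8] J. Tůma, *Intervals in subgroup lattices of infinite groups*, J. Algebra 125 (1989), 367–399.
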